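# Parity-Preserving Variable-Length Encoders at Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existence problem for parity-preserving variable-length constrained encoders is solved without assuming determinism. For an irreducible constraint $S$, an encoder with $n_0\ge1$ even and $n_1\ge1$ odd input symbols is shown to exist if and only if $\log_2(n_0+n_1)\le\mathsf{cap}(S)$ and the parities of the symbols in $S$ do not follow a single periodic pattern. Under the same proviso, sliding-block decodability is attainable exactly when it is attainable by an ordinary encoder. For deterministic encoders, an explicit criterion for achieving capacity is given under a mixing assumption, and the known criterion for bounded edge lengths is shown to be NP-complete to test.

**Index Terms:** Constrained codes, NP-completeness, parity-preserving encoders, sliding-block decoding, variable-length encoders.

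## I. Introduction

A recording channel typically accepts only sequences that belong to a prescribed constraint $S$, and it often requires control of their DC content as well. Parity-preserving encoders meet both needs. Each codeword has the parity of the input block that produced it, so a single reserved input bit can reverse the polarity of the recorded signal [6, §11.4.3]. Without the parity requirement, every rate up to and including the capacity of $S$ is attainable [1]. We ask whether this remains true with it.

Roth and Siegel [11] characterized the fixed-length case through common approximate eigenvectors. They showed that fixed-length encoders can usually approach capacity, but may fail to reach it at every block length. In [12] they turned to variable-length encoders (VLEs). Their main result extends the principal-state condition of Franaszek [4] and characterizes when a *deterministic* parity-preserving VLE with edge lengths at most $r$ exists. They also gave a constraint whose capacity is achieved by a parity-preserving VLE, though by no deterministic one. Three problems were left open in [12, §V]:

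1. When can a general parity-preserving VLE achieve capacity?
2. When can it be made sliding-block decodable? (For ordinary VLEs, sufficient conditions are due to Béal [3].)
3. Can the principal-state condition be tested in polynomial time, as it can in the ordinary setting [4]?

This work answers all three. After the background in Section II, we prove our main result in Section III. It gives a necessary and sufficient condition that covers all parity-preserving VLEs, and it shows that parity preservation costs no rate unless the constraint dictates the parity of every symbol. In Section IV we show that, with the same exception, it does not obstruct sliding-block decoding either. Section V returns to deterministic encoders. There we give an eigenvector criterion for achieving capacity, and we show that the third problem has a negative answer unless P = NP.

## II. Constraints and encoders

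This section fixes the terminology, which follows [10] and [12], and lists the known results that we use.

### A. Graphs and constraints

A *variable-length graph* (VLG) $H$ is a finite directed graph whose edges are labeled by nonempty words over a finite alphabet $\Sigma$. It is *ordinary* if all labels have length 1. The label of a path $\pi$ is denoted $L(\pi)$, and the length $|\pi|$ is the length of that label. The constraint $S(H)$ consists of all sub-words of labels of paths. Its capacity is
$$\mathsf{cap}(S(H))=\lim_{\ell\to\infty}\frac1\ell\log_2|S(H)\cap\Sigma^\ell|.$$

We use the following properties of a VLG.

- It is *irreducible* if it is strongly connected and has an edge. A constraint is irreducible if such a graph presents it.
- It is *deterministic* if no edge label is a prefix of the label of another edge from the same state.
- It has *finite anticipation* if, for some $a$, the initial state and the first $a$ symbols of the label of a path determine its first edge.
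- It is *lossless* if a path is determined by its label and its two endpoints.

When every state has an outgoing edge, determinism implies finite anticipation, which implies losslessness. Such a graph also has an *irreducible sink*, that is, an irreducible component that no edge leaves.

Every irreducible constraint $S$ has an irreducible deterministic ordinary presentation $G$, and $\mathsf{cap}(S)=\log_2\lambda(A_G)$, where $\lambda(A_G)$ is the spectral radius of the adjacency matrix. We need two more standard facts.

**(F1)** If $S$ and $H$ are irreducible, $S(H)\subseteq S$, and the two capacities are equal, then $S(H)=S$ [9, Corollary 4.4.9].

**(F2)** In an irreducible deterministic ordinary graph, merge the states from which the same words can be generated. The resulting graph is irreducible and deterministic, and each state generates the same words as before. It has a *homing word*: a word that labels at least one path, such that all paths with this label end in the same state [9, §3.3].

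A finite prefix-free set of paths from a state $u$ is *exhaustive* if every sufficiently long path from $u$ has a prefix in the set. The same term is used for prefix-free lists of words over an alphabet.

### B. Variable-length encoders

Throughout, $\Sigma$ is partitioned into even and odd symbols. The tag alphabet $\Upsilon$ has $n_0\ge1$ even and $n_1\ge1$ odd symbols, and we write
$$n=n_0+n_1,\qquad \delta=n_0-n_1 .$$
Note that $|\delta|\le n-2$. The *pattern* of a word is the binary word formed by the parities of its symbols, and its *parity* is their sum modulo 2. A path has the pattern and parity of its label.

A *tagging* of a VLG assigns to each edge a word over $\Upsilon$ so that:

**(T1)** the tag and the label of each edge have equal lengths;

**(T2)** the tags at each state are distinct and form an exhaustive prefix-free list.

The tagging is *parity-preserving* if, in addition:

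**(T3)** the tag and the label of each edge have equal parities.

An *$(S,n)$-VLE* is a lossless VLG $\mathcal E$ with $S(\mathcal E)\subseteq S$ that admits a tagging. It is an *$(S,n_0,n_1)$-VLE* if it admits a parity-preserving tagging, and a *fixed-length $(S,n)$-encoder* if it is ordinary. By the next theorem, these definitions agree with those of [12].

**Theorem 1** ([12, Theorem 4]). *Let $(\eta_\ell)_{\ell\ge1}$ and $(\omega_\ell)_{\ell\ge1}$ be nonnegative integer sequences of finite support. Put $\mathsf K_0^\pm=1$ and*
$$\mathsf K_\ell^\pm=(n_0\pm n_1)\,\mathsf K_{\ell-1}^\pm-(\eta_\ell\pm\omega_\ell).$$
*An exhaustive prefix-free list over $\Upsilon$ with $\eta_\ell$ even and $\omega_\ell$ odd words of each length $\ell$ exists if and only if $\mathsf K^+_\ell=0$ for all large $\ell$ and*
$$\mathsf K_\ell^+\ge|\mathsf K_\ell^-|\quad\text{for every }\ell\ge1. \tag{1}$$

A tagged VLG is *sliding-block decodable* if there are an integer $a$ and a function $\mathcal D$ such that every path with label $x_1\dots x_\ell$ and concatenated tags $s_1\dots s_\ell$ satisfies
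$$s_i=\mathcal D(x_{i-a}\dots x_{i+a}),\qquad a<i\le\ell-a .$$
The decoder thus knows neither the states nor the edge boundaries. For an irreducible VLG it suffices to check this on bi-infinite paths.

An irreducible sliding-block decodable VLG has finite anticipation, and hence is lossless. To see this, precede all paths from a given state by one fixed path of length at least $a$. A bounded prefix of the label then determines the first tag, and hence the first edge.

All of these encoder properties pass to irreducible sinks. We quote two existence results for ordinary encoders.

**(F3)** If $\log_2n\le\mathsf{cap}(S)$, there is a fixed-length $(S,n)$-encoder with finite anticipation [1], [9, Theorem 5.2.5].

**(F4)** It can be chosen to be sliding-block decodable if $S$ has finite memory [1] or, more generally, is almost-finite-type [7].

**Example 1.** The following constraint $S^\ast$ is the running example of [11], [12]. Its graph $G^\ast$ has a self-loop labeled $a$ at state $\alpha$, two edges labeled $b$ and $c$ from $\alpha$ to $\beta$, and an edge labeled $d$ from $\beta$ to $\alpha$. Its capacity is 1. Let $a$ be the only even symbol, and let $n_0+n_1=2^t$. Then the $t$th power of $S^\ast$ has neither a fixed-length parity-preserving encoder [11] nor a deterministic parity-preserving VLE [12, Appendix A]. A non-deterministic VLE for $t=1$ is given in [12, Example 7]. ∎

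## III. Existence of parity-preserving variable-length encoders

Call a constraint *rigid* if the patterns of all its words are sub-words of one periodic binary sequence. For instance, a constraint that uses only even symbols is rigid, and so is one in which even and odd symbols must alternate. The next theorem is our main result.

**Theorem 2.** *Let $S$ be an irreducible constraint and let $n_0$ and $n_1$ be positive integers. An $(S,n_0,n_1)$-VLE exists if and only if $S$ is not rigid and*
$$\log_2(n_0+n_1)\le\mathsf{cap}(S).$$
*In that case, there is one with finite anticipation.*

We first prove necessity, and then treat the rates below capacity and at capacity separately.

### A. Forks and the necessary condition

A *fork* in an ordinary graph is a pair of paths $\pi_0,\pi_1$ with the same initial state and length, whose patterns differ in the last position and nowhere else. We index them so that the last edge of $\pi_b$ has parity $b$.

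**Lemma 3.** *An irreducible ordinary graph $H$ has a fork if and only if $S(H)$ is not rigid.*

*Proof.* Suppose that there is no fork. Then equally long paths from the same state have the same pattern, since otherwise we could cut them at their first disagreement. Fix a cycle at a state $v$. Every path is a suffix of a path from $v$, so its pattern occurs in the periodic repetition of the pattern of that cycle.

Conversely, suppose that all patterns have period $q$ and that a fork exists. Precede both of its paths by a common path of length $q$. The two patterns then agree in their first $q$ positions and differ later, which is impossible. ∎

A fork can be found by a search over pairs of states, and the inequality $n\le\lambda(A_G)$ can be tested by linear programming. The condition of Theorem 2 can therefore be checked in polynomial time from an irreducible deterministic presentation $G$.

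*Proof of the "only if" part of Theorem 2.* Let $\mathcal E$ be an $(S,n_0,n_1)$-VLE with a parity-preserving tagging. We may assume that it is irreducible. Let it have $N$ states and edge lengths at most $r$, and fix one of its states.

By (T2), every word in $\Upsilon^\ell$ is a prefix of the tag of a path from that state whose length lies in $[\ell,\ell+r)$. By losslessness, at most $N$ of these paths share a label. Hence
$$n^\ell\le N\sum_{i=\ell}^{\ell+r-1}|S\cap\Sigma^i|,$$
which gives $\log_2n\le\mathsf{cap}(S)$.

Next, take a longest tag at the state and replace its last symbol by one of the opposite parity. By (T2), the result is also a tag there. The two edges have equal lengths and, by (T3), different patterns. Preceding both by a long common path, we get words of $S$ whose patterns agree on an arbitrarily long prefix and then differ. Thus $S$ is not rigid. ∎

### B. Encoders below capacity

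Below capacity, deterministic encoders were obtained under mild conditions in [11, Theorem 2] and [12, §V-C]. We borrow from there the idea of setting the parity by a final choice between two paths. We add a synchronization word, which is needed in Section IV.

**Lemma 4.** *If $S$ is irreducible and not rigid, and $\log_2n<\mathsf{cap}(S)$, then there is an $(S,n_0,n_1)$-VLE with at most two states that is both deterministic and sliding-block decodable.*

*Proof.* Let $G$ be an irreducible deterministic ordinary presentation of $S$, with a fork $\pi_0,\pi_1$ at a state $v$. Extend each $\pi_b$ to a cycle $\pi_b\gamma_b$. By repeating the cycles, we may assume that they have the same length $q$. Their labels $w_0$ and $w_1$ are distinct.

Since $\lambda(A_G)>n$, there is a $K$ such that the set $Y$ of labels of length-$K$ cycles at $v$ satisfies $|Y|>n^{K+2q}$. Choose $T$ with $(T-1)q\ge K+3q$. Then choose $J$ so large that $|Y|^J\ge n^r$, where
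$$r=(T+2)q+J(K+2q).$$
Fix an injection $s\mapsto(y_1,\dots,y_J)$ from $\Upsilon^r$ to $Y^J$.

The encoder has states 0 and 1. The edge from state $b$ with tag $s\in\Upsilon^r$ has the label
$$L(\gamma_b)\;w_0^{T}w_1\;(y_1w_0w_1)\cdots(y_Jw_0w_1)\;L(\pi_{b'}) \tag{2}$$
and ends in state $b'$, where $b'$ is chosen to give (2) the parity of $s$. The labels at each state are distinct and have length $r$, and their concatenations along paths are generated in $G$. This is therefore a deterministic $(S,n_0,n_1)$-VLE. Pass to an irreducible sink.

In a bi-infinite output sequence, call position $i$ a *break* if $x_i\ne x_{i-q}$. Every displayed copy of $w_1$ in (2) contains a break, and the last $(T-1)q$ positions of $w_0^T$ contain none. So the first break in the first displayed $w_1$ has no break among the $K+3q$ positions before it. Every other break does have one, within a displayed copy of $w_1$. The decoder can thus locate the edge boundaries from a bounded window, and then read $s$ from $y_1,\dots,y_J$. ∎

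### C. Encoders at capacity

At capacity no path can be discarded. As in [12, Example 7], we start from a fixed-length encoder that ignores parity and use its paths as edges. To make this work in general, we first delay the output.

For an irreducible ordinary graph $H$ and $k\ge1$, define the *delayed graph* $H^{(k)}$, a variant of the usual higher edge graph. Its states are the pairs $(w,u)$, where the *buffer* $w=w_1\dots w_k$ labels some path in $H$ that ends in $u$. Each edge $u\to u'$ of $H$ with label $x$ gives an edge
$$(w_1\dots w_k,\,u)\longrightarrow(w_2\dots w_kx,\,u')$$
with label $w_1$. The paths from $(w,u)$ correspond to the paths $\pi$ from $u$ in $H$, and the label is the first $|\pi|$ symbols of $wL(\pi)$. Hence $S(H^{(k)})\subseteq S(H)$, and $H^{(k)}$ has finite anticipation if $H$ does.

The next lemma is the key step. Its case $c=1$ will be used in Section IV.

**Lemma 5.** *Let $H$ be an irreducible ordinary graph with $N$ states, each of out-degree $n$, and with a fork of length $j$. Let $k>k_1+k_2$, where $k_1$ and $k_2$ are positive integers such that*
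$$\Bigl(1-\frac1n\Bigr)^{k_1}\le n^{-(N+j)},\qquad\Bigl(1-\frac2n\Bigr)^{k_2}\le\frac1{n+1}. \tag{3}$$
*For every state of $H^{(k)}$ and every $c\in\{0,1\}$, there exist:*

- *an exhaustive prefix-free set of nonempty paths from that state, of lengths at most $N+j+k$; and*
- *a length-preserving bijection from this set onto an exhaustive prefix-free list over $\Upsilon$ that changes every parity by $c$.*

*Proof.* Let the state be $(w,u)$, and define the *color* of a path from it as its parity in $H^{(k)}$ plus $c$, modulo 2.

We maintain a set of *open paths* and an equally large set of *open tags*, all of one length. Initially these contain only the empty path and the empty word. In step $\ell=1,2,\dots$ we first replace every open path and every open tag by its $n$ extensions of length $\ell$. We may then *close* some disjoint pairs, each consisting of a path and a tag whose parity is the color of that path. If at some step nothing remains open, the closed pairs form the required bijection.

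Let $\gamma$ be a shortest path in $H$ from $u$ to the initial state of the fork, and put $h=|\gamma|+j<N+j$. A path of length at least $h$ has *type $b$* if the corresponding path in $H$ begins with $\gamma\pi_b$. Otherwise it is *untyped*. The words $wL(\gamma\pi_0)$ and $wL(\gamma\pi_1)$ have length $h+k$, and their patterns differ only in the last position. Therefore:

> (∗) All typed paths of length $h+k-1$ have one color, say $\kappa$. The paths of type $b$ and length $h+k$ have color $\kappa+b$.

*Removing the untyped paths.* Close nothing in the first $h$ steps. In each of the next $k_1$ steps, close as many untyped paths as possible, and no typed ones.

After an extension, each parity is held by at least a fraction $1/n$ of the open tags. If an untyped path stays open in a step, then the tags of its color have run out, so at least a fraction $1/n$ of the open paths were closed. If this happened in all $k_1$ steps, then by (3) the open paths would make up at most a fraction $n^{-(N+j)}$ of all paths of length $h+k_1$. But the typed paths are all open, and they make up a fraction $2n^{-h}$. Hence only typed paths are open after step $h+k_1$.

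*Balancing the tags.* Close nothing more until the extension in step $h+k-1$ has been made. This takes at least $k_2$ extensions. Each multiplies the number of open tags by $n$, and multiplies the excess of even over odd open tags by $\delta$.

There are now $m=n^{k-1}$ open paths of each type, and $2m$ open tags. Let $m-t$ of these tags have parity $\kappa$, so that $m+t$ have the other parity. Since $|\delta|\le n-2$, (3) gives
$$(n+1)|t|\le m. \tag{4}$$

*The last two steps.* For $b=0,1$, close $n_b|t|-t\ge0$ paths of type $b$. By (∗), they are all paired with tags of parity $\kappa$. This leaves open:

- $m+t-n_b|t|$ paths of type $b$;
- $m+t-n|t|$ tags of parity $\kappa$;
- $m+t$ tags of the other parity.

By (4) these numbers are nonnegative, so the step is feasible.

Now extend once more. By (∗), the number of open paths of color $\kappa$ is $n(m+t-n_0|t|)$. The number of open tags of parity $\kappa$ is
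$$n_0(m+t-n|t|)+n_1(m+t)=n(m+t-n_0|t|).$$
The totals are equal, so the counts for the other color agree too. Everything can therefore be closed in step $h+k$. ∎

*Proof of the "if" part of Theorem 2.* By Lemma 4 we may assume that $\log_2n=\mathsf{cap}(S)$. By (F3), there is an irreducible fixed-length $(S,n)$-encoder $H$ with finite anticipation. It is lossless with out-degree $n$, so $\mathsf{cap}(S(H))=\log_2n$, and $S(H)=S$ by (F1). By Lemma 3, $H$ has a fork.

Apply Lemma 5 with $c=0$ at every state of $H^{(k)}$, and let $\mathcal E$ have the resulting paths as its edges. The bijections form a parity-preserving tagging, and $S(\mathcal E)\subseteq S$.

Since $H^{(k)}$ has finite anticipation, the initial state and a bounded prefix of the label determine the first $N+j+k$ edges of a path in $H^{(k)}$. These determine the first edge in $\mathcal E$, because the path sets are prefix-free. So $\mathcal E$ has finite anticipation and, in particular, is lossless. ∎

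**Remark 1.** Taking the smallest admissible $k$ gives edge lengths $O((N+j)\,n\log n)$. ∎

## IV. Sliding-block decodable encoders

Some constraints have no sliding-block decodable encoder at capacity, even when parity is ignored [7]. The next theorem shows that parity preservation adds no obstruction other than rigidity.

**Theorem 6.** *Let $S$ be an irreducible constraint. There is an $(S,n_0,n_1)$-VLE with a sliding-block decodable parity-preserving tagging if and only if $S$ is not rigid and has a sliding-block decodable fixed-length $(S,n_0+n_1)$-encoder.*

Together with (F4), this gives the following.

**Corollary 7.** *If $S$ has finite memory, or is almost-finite-type, then the encoder in Theorem 2 can be chosen to be sliding-block decodable.*

At capacity there is no room for a synchronization word, so the block boundaries must be derived from the data. We use the marker lemma of Krieger [8] (see also [9, Lemma 10.1.8]) in the following form. Its short proof is recalled in Appendix A.

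**Lemma 8.** *For every $P\ge2$ there are integers $M$ and $C$, and a rule that marks a position $i$ of a bi-infinite sequence $(t_i)$ over $\Upsilon$ based only on $t_{i-M+1}\dots t_i$, such that:*

*(a) distinct marked positions are at least $P$ apart;*

*(b) any $C$ consecutive unmarked positions contain a sub-word of length $2P+1$ that has a period smaller than $P$.*

The plan is to build an auxiliary encoder that *violates* parity at bounded intervals along every path, and then to group the violations in pairs.

*Proof of Theorem 6.* For the "only if" part, $S$ is not rigid by Theorem 2. Let $\mathcal E$ be an irreducible sliding-block decodable VLE with edge lengths at most $r$. We turn it into a fixed-length encoder by buffering.

The states are triples $(Z,s,w)$. Here $Z$ is a state of $\mathcal E$, $s$ is a proper prefix of a tag at $Z$, and $w$ is a suffix of length $r-|s|$ of the label of a path that ends in $Z$. On each input symbol, output and delete the first symbol of $w$, and append the input symbol to $s$. If $s$ is now the tag of an edge from $Z$, append the label of that edge to $w$, move to its terminal state, and empty $s$. The output is that of $\mathcal E$ delayed by $r$ symbols, so any irreducible sink is a sliding-block decodable fixed-length $(S,n)$-encoder.

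For the "if" part, Lemma 4 lets us assume that $\log_2n=\mathsf{cap}(S)$. Let $H$ be an irreducible sliding-block decodable fixed-length $(S,n)$-encoder. We call its tags *inner tags*. As before, $S(H)=S$.

When its edges are labeled by pairs (inner tag, label), $H$ is deterministic. Merging states as in (F2) keeps one outgoing edge per tag and keeps the same decoder. We may thus assume that $H$ has a homing word over $\Upsilon\times\Sigma$. By Lemma 3, it also has a fork.

*Step 1: Parameters.* Let $H$ have $N$ states. For some $g$, every state starts a path of length $g$ that contains the homing word. Let $\mathcal B\subseteq\Upsilon^Q$ be the set of inner tags of the length-$Q$ paths that do not contain it. Then
$$|\mathcal B|\le N(1-n^{-g})^{\lfloor Q/g\rfloor}n^Q ,$$
and we fix $Q$ so that $|\mathcal B|\le n^{Q-1}$.

Fix $k\ge Q$ as in Lemma 5. For each state of $H^{(k)}$, fix a set of paths and a bijection given by that lemma with $c=1$. Let $P\ge\max\{Q,2\}$ bound the lengths of all these paths. Take $M$ and $C$ from Lemma 8, and put $W=\max\{M,\,k,\,2P,\,C+P\}$.

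*Step 2: An auxiliary graph.* We define a tagged VLG $\mathcal M$, whose edges we call *moves*. A move is a *flip* if its tag and label have different parities.

The states of $\mathcal M$ are the paths of length $W$ in $H$. Write a state as $e_{i-W+1}\dots e_i$, with inner tags $t_{i-W+1}\dots t_i$. It determines whether $i$ is marked in the inner tag sequence. It also determines a state $(w,u)$ of $H^{(k)}$, where $w$ is the label of its last $k$ edges and $u$ is its terminal state.

The moves from this state correspond to an exhaustive prefix-free set of paths from $u$ in $H$. A move has the label of the corresponding path from $(w,u)$ in $H^{(k)}$, and it leads to the state formed by the last $W$ edges traversed.

Suppose that we use all paths of one length $q\le k$. They all have the same label, namely the first $q$ symbols of $w$. Each parity is held by at least $n^{q-1}$ words of $\Upsilon^q$. So, for any $X\subseteq\Upsilon^q$ with $|X|\le n^{q-1}$, we can obtain the tags by permuting the inner tags so that every move with inner tag in $X$ is a flip. Fix one such permutation for each $q$, each $X$, and each parity of the label. We call this *flipping $X$*.

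The moves are given by three rules.

- **(R1)** If $i$ is unmarked, use all paths of length 1. Flip the set of symbols $t$ for which $t_{i-2P+1}\dots t_i\,t$ has a period smaller than $P$.
- **(R2)** If $i$ is marked and $e_{i-W+1}\dots e_i$ does not contain the homing word, use all paths of length $Q$ and flip $\mathcal B$.
- **(R3)** Otherwise, use the paths and the bijection fixed for $(w,u)$ in Step 1. All these moves are flips.

The set in (R1) has at most one element. Indeed, if two symbols in it have the respective periods $p,p'<P$, they are equal to $t_{i+1-p}$ and $t_{i+1-p'}$, and both of these equal $t_{i+1-p-p'}$.

A move longer than 1 starts at a mark and has length at most $P$. By Lemma 8(a), every marked position along a path of $\mathcal M$ is therefore a boundary between moves.

*Step 3: Every path in $\mathcal M$ of length greater than $2(C+P)$ contains a flip.* Suppose that some such path has none.

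If the path had $C+P$ consecutive unmarked positions, the last $C$ of them would all be produced by (R1). By Lemma 8(b), one of these would complete a word of length $2P+1$ with a period smaller than $P$, and that move would be a flip.

Hence there are marks $i<i'\le i+C+P$ at which moves of the path start. The move at $i$ is not a flip, so it comes from (R2) and its inner tag is outside $\mathcal B$. Thus $e_{i+1}\dots e_{i+Q}$ contains the homing word. Since $i+Q\le i'\le i+W$, this occurrence is part of the state at $i'$. The move at $i'$ then comes from (R3) and is a flip, a contradiction.

*Step 4: The encoder.* Let $\mathcal E$ have the states of $\mathcal M$. Its edges are the sequences of moves of two kinds:

- a single move that is not a flip;
- a flip, followed by zero or more moves that are not flips, followed by a flip.

By Step 3, these sequences form a finite exhaustive prefix-free set at each state. Their concatenated tags therefore satisfy (T1) and (T2). Each sequence has an even number of flips, so (T3) holds. Also $S(\mathcal E)\subseteq S$. Pass to an irreducible sink.

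*Step 5: The decoder.* Along a bi-infinite path, the output satisfies $x_{i+k}=L(e_i)$. From bounded windows of the output, the decoder of $H$ thus yields the inner tags, and with them the marks and the occurrences of the homing word.

At a mark $i$, this tells us which of (R2) and (R3) was applied. The buffer is $w=x_{i+1}\dots x_{i+k}$. Under (R3), the state $u$ is found by following the inner tags from the end of the homing word, which lies fewer than $W$ positions back. In either case, the next $P$ inner tags identify the move and its tag.

A position $i$ that is not covered by such a move was produced by (R1). Its tag is determined by $t_{i-2P}\dots t_i$ and $x_i$. Hence $\mathcal E$ is sliding-block decodable and, being irreducible, it is lossless. ∎

**Example 2.** Every power of the constraint $S^\ast$ in Example 1 is irreducible and has finite memory. The $t$th power is not rigid, since the edges labeled $a^t$ and $a^{t-1}b$ form a fork. By Corollary 7, it has a sliding-block decodable parity-preserving VLE for all positive $n_0,n_1$ with $n_0+n_1=2^t$. For all these parameters, fixed-length and deterministic encoders were ruled out in [11], [12]. ∎

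**Example 3.** The charge-constrained runlength-limited constraint with $(d,k;c)=(1,3;3)$ is almost-finite-type and has capacity exactly $1/2$. It therefore has a sliding-block decodable encoder of rate $1:2$ [7], [2]. An irreducible sink of that encoder presents a constraint of capacity 1 over the even symbol $00$ and the odd symbols $01$ and $10$.

A rigid constraint of capacity 1 over these symbols would have to contain every word over $\{01,10\}$, whereas $01.10$ violates $d=1$. By Theorem 6, the $(1,3;3)$ constraint has a sliding-block decodable parity-preserving VLE with coding ratio $1/2$. ∎

## V. Deterministic encoders

In this section, $G$ is an irreducible deterministic ordinary presentation of $S$, with state set $V$ and adjacency matrix $A$. Below capacity, Theorem 2 and Lemma 4 show that deterministic encoders exist exactly when $S$ is not rigid. We now consider encoders at capacity, and then encoders with bounded edge lengths.

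### A. Encoders built on a presentation

A VLG is *built on $G$* if its states form a set $V'\subseteq V$, and the edges from each $u\in V'$ are the members of a finite prefix-free set $\mathcal C_u$ of nonempty paths in $G$ from $u$ to $V'$. Such a VLG is deterministic and generates only words of $S$.

Let $\boldsymbol\xi=(\xi_v)_{v\in V}$ be a positive right Perron eigenvector of $A$. A *level set* is the set of all states at which $\boldsymbol\xi$ takes a given value. When $\lambda(A)=n$, every finite prefix-free set $\mathcal C$ of paths from $u$ satisfies
$$\sum_{\pi\in\mathcal C}n^{-|\pi|}\,\xi_{\tau(\pi)}\le\xi_u , \tag{5}$$
where $\tau(\pi)$ is the terminal state of $\pi$. Equality holds if and only if $\mathcal C$ is exhaustive. Both statements follow by extending all the paths to a common length and using $A\boldsymbol\xi=n\boldsymbol\xi$.

Part (a) of the next lemma is contained in the proofs of [12, Theorems 3 and 9].

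**Lemma 9.** *(a) If there is a deterministic $(S,n)$-VLE with edge lengths at most $r$, then there is an irreducible one built on $G$. The same holds for $(S,n_0,n_1)$-VLEs.*

*(b) Let $\lambda(A)=n$. In an irreducible $(S,n)$-VLE built on $G$, every $\mathcal C_u$ is exhaustive, $V'$ is contained in a level set, and $V'$ meets every cycle of $G$.*

*Proof.* (a) For $w\in S$, let $I(w)\neq\emptyset$ be the set of terminal states of the paths in $G$ with label $w$. Choose a path in the encoder whose label $w$ minimizes $|I(w)|$, and let $Z$ be its terminal state. By minimality and the determinism of $G$, every word generated from $Z$ can be generated from every state of $I(w)$.

Let $V'$ be the set of all $u\in V$ that generate every word generated from some encoder state $Z(u)$. We have just shown that $V'\ne\emptyset$. Let $\mathcal C_u$ consist of the paths from $u$ that carry the labels of the edges from $Z(u)$. These paths end in $V'$ and inherit the tags of those edges. Now pass to an irreducible sink.

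(b) By (T1) and (T2), $\sum_{\pi\in\mathcal C_u}n^{-|\pi|}=1$. If $u$ minimizes $\xi_u$ over $V'$, then (5) forces $\mathcal C_u$ to be exhaustive and all its terminal states to attain the same minimum. By irreducibility, this applies to all of $V'$.

Finally, take an infinite path that starts in $V'$ and eventually repeats a given cycle. It splits into members of the sets $\mathcal C_u$, so it visits $V'$ infinitely often. Hence the cycle meets $V'$. ∎

### B. Deterministic encoders at capacity

Call $G$ *parity-mixing* if it has two paths with the same initial state, terminal state, and length, but with different parities. Part (a) of the next theorem is elementary and is included for comparison with part (b).

**Theorem 10.** *Let $\lambda(A)=n_0+n_1=n$.*

*(a) A deterministic $(S,n)$-VLE exists if and only if some level set meets every cycle of $G$.*

*(b) If $G$ is parity-mixing, the same condition is necessary and sufficient for the existence of a deterministic $(S,n_0,n_1)$-VLE.*

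*Proof.* Necessity in both parts follows from Lemma 9.

Suppose that a level set $V'$ meets every cycle. An *excursion* is a nonempty path from $V'$ to $V'$ with no intermediate state in $V'$. Excursions have length at most $N=|V|$, and those from a given state form an exhaustive prefix-free set. By (5), their lengths satisfy the Kraft equality. Taking them as edges proves (a).

For (b), it suffices to construct, for each $u\in V'$, a set $\mathcal C_u$ whose numbers of even and odd paths meet the conditions of Theorem 1.

*Step 1: Signed counts.* Give even paths the sign $+1$ and odd paths the sign $-1$. Let $B$ be the signed adjacency matrix, so that $(B^\ell)_{v,v'}$ is the sum of the signs of the length-$\ell$ paths from $v$ to $v'$.

Extend the two paths in the mixing assumption by a common prefix and a common suffix. This shows that, for large $\ell$, the entrywise inequality $|B^\ell|\le A^\ell$ is strict somewhere in every row. Hence $|B^\ell|\boldsymbol\xi<n^\ell\boldsymbol\xi$ in every coordinate, and the spectral radius $\lambda(B)$ is smaller than $n$. Fix $\theta$ with
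$$\max\{\lambda(B),\,|\delta|,\,1\}<\theta<n .$$

Let $F(z)$ be the $V'\times V'$ matrix whose $(v,v')$ entry is the sum of $\operatorname{sign}(\pi)z^{|\pi|}$ over the excursions $\pi$ from $v$ to $v'$. A path between states of $V'$ splits uniquely into excursions, so $(I-F(z))^{-1}$ is the $V'\times V'$ submatrix of $\sum_{\ell\ge0}B^\ell z^\ell$.

*Step 2: Target counts.* Let $p$ be the period of $G$ and let $\mathbf e_u$ be the unit row vector of $u$. Take a large integer $m$ and put $m'=m+p+N$. The constants implied below do not depend on $m$. Let $\mathbf g(z)$ consist of the terms of degree less than $m$ in the power series
$$(1-\delta^pz^p)^{-1}\,\mathbf e_u\,(I-F(z))^{-1},$$
and define
$$\mathbf d(z)=(1-\delta^pz^p)\,\mathbf g(z),\qquad \mathbf c(z)=\mathbf e_u-\mathbf d(z)\,(I-F(z)). \tag{6}$$
Let $c_{\ell,v}$ be the coefficient of $z^\ell$ in entry $v$ of $\mathbf c(z)$. It is an integer of size $O(\theta^m)$, and it vanishes unless $m\le\ell<m'$.

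It also vanishes unless $\ell$ is congruent modulo $p$ to the lengths of the paths from $u$ to $v$. Indeed, $\mathbf e_u$ has this property, and the property is preserved by sums, by truncation, and by multiplication by $F(z)$ or $z^p$.

For such $\ell$ and $v$, the Perron–Frobenius theorem gives $(A^\ell)_{u,v}=\Omega(n^m)$, whereas $(B^\ell)_{u,v}=O(\theta^m)$. So there are $\Omega(n^m)$ length-$\ell$ paths of each sign from $u$ to $v$.

*Step 3: Selecting the paths.* We select paths from $u$ in order of length, never selecting one that extends an earlier selection.

For $m\le\ell<m'$ and $v\in V'$, select $|c_{\ell,v}|$ paths of length $\ell$ that end in $v$ and have the sign of $c_{\ell,v}$. Earlier selections exclude only $O(\theta^m)$ candidates, so this is possible when $m$ is large.

For $\ell\ge m'$, select every remaining path that ends in $V'$. Since $V'$ meets every cycle, the process terminates with an exhaustive prefix-free set $\mathcal C_u$.

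Let $\mathbf c^\ast(z)$ enumerate the selected paths, with signs, by length and terminal state. Let $\mathbf d^\ast(z)$ do the same for the paths from $u$ to $V'$, including the empty one, that neither are selected nor extend a selected path. Removing the last excursion gives
$$\mathbf c^\ast(z)+\mathbf d^\ast(z)=\mathbf e_u+\mathbf d^\ast(z)F(z).$$
By construction, $\mathbf c^\ast\equiv\mathbf c\pmod{z^{m'}}$. Since $I-F(z)$ is invertible as a power series, comparison with (6) gives $\mathbf d^\ast\equiv\mathbf d\pmod{z^{m'}}$. Both $\mathbf d^\ast$ and $\mathbf d$ have degree less than $m'$. Thus $\mathbf d^\ast=\mathbf d$, and so $\mathbf c^\ast=\mathbf c$.

*Step 4: The Kraft conditions.* Equality in (5) shows that the numbers $\mathsf K_\ell^+$ of $\mathcal C_u$ are nonnegative and eventually zero. With $\mathbf 1$ denoting the all-one column vector, we also have
$$\sum_{\ell\ge0}\mathsf K_\ell^-z^\ell=\frac{1-\mathbf c(z)\mathbf 1}{1-\delta z}=\frac{1-\delta^pz^p}{1-\delta z}\;\mathbf g(z)\,(I-F(z))\,\mathbf 1 .$$
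This is a polynomial of degree less than $m'$, so (1) holds for $\ell\ge m'$.

For $\ell<m$ we have $\mathsf K_\ell^+=n^\ell$ and $\mathsf K_\ell^-=\delta^\ell$. For $m\le\ell<m'$ we have $\mathsf K_\ell^+=n^\ell-O(\theta^m)$ and $\mathsf K_\ell^-=O(\theta^m)$. Hence (1) holds for all $\ell$ when $m$ is large. ∎

**Example 4.** The graph $G^\ast$ has $\boldsymbol\xi=(2\;\,1)^\top$, and the level set $\{\alpha\}$ meets every cycle. If the even symbols are $a$ and $b$, the cycles $aa$ and $bd$ show that $G^\ast$ is parity-mixing, and a deterministic $(S^\ast,1,1)$-VLE exists, as found in [12, Example 6]. If $a$ is the only even symbol, then all cycles are even, $G^\ast$ is not parity-mixing, and no such encoder exists (Example 1). So the assumption in Theorem 10(b) cannot be weakened to non-rigidity. ∎

### C. Bounded edge lengths

The principal-state condition of [12, Theorem 9] holds exactly when there is a deterministic $(S,n_0,n_1)$-VLE with edge lengths at most $r$. A polynomial-time test for it was sought in [12, Remark 8]. The next theorem, proved in Appendix B, shows that none exists unless P = NP.

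**Theorem 11.** *Given $G$, the partition of $\Sigma$, the integers $n_0$ and $n_1$, and an integer $r$ written in unary, it is NP-complete to decide whether there is a deterministic $(S(G),n_0,n_1)$-VLE with edge lengths at most $r$. This holds even when $n_0=n_1=1$, $\Sigma=\{0,1\}^3$ with the usual parity, and $\mathsf{cap}(S(G))=1$.*

### D. Discussion

In the fixed-length case, the attainable pairs $(n_0,n_1)$ can form a complicated region [11]. The conditions in Theorems 2, 6, and 10 depend only on the sum $n_0+n_1$.

One existence question is not settled here. It concerns deterministic encoders at capacity when $S$ is not rigid, a level set meets every cycle, and $G$ is not parity-mixing. Theorem 2 supplies an encoder with finite anticipation in that case, but we have no criterion for when it can be deterministic. We have also made no attempt to minimize the number of states or the decoding window, and both are large in the constructions at capacity.

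## Appendix A. Proof of Lemma 8

List the words $w_1,\dots,w_f$ of length $2P+1$ over $\Upsilon$ that have no period smaller than $P$. Two occurrences of the same $w_g$ are at least $P$ apart. In round $g=1,\dots,f$, *select* every position at which $w_g$ ends and which is at distance at least $P$ from all positions selected in earlier rounds.

Selected positions are at least $P$ apart. By induction on the rounds, whether $i$ is selected depends only on $t_{i-D}\dots t_{i+D}$, where $D=(f+2)P$. Mark $i$ when $i-D$ is selected, and put $M=2D+1$. This proves (a).

For (b), put $C=D+3P$ and consider the positions $1,\dots,C$. If $t_1\dots t_{2P+1}$ has no period smaller than $P$, then some selected position is at distance less than $P$ from $2P+1$. The corresponding mark lies among these $C$ positions. ∎

## Appendix B. Proof of Theorem 11

*Membership in NP.* By Lemma 9(a), it suffices to consider encoders built on $G$. A certificate gives $V'$ and, for each $u\in V'$, the number of paths in $\mathcal C_u$ of each length $\ell\le r$, terminal state, and parity. These numbers have polynomially many bits.

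From them, one computes recursively in $\ell$ how many paths of each terminal state and parity have no proper prefix in $\mathcal C_u$. One then checks that the claimed paths are available, that $\mathsf K_r^+=0$, and that (1) holds for $\ell\le r$.

*The reduction.* We start from the NP-complete Subset Sum problem [5]: given positive integers $a_1,\dots,a_m$ and $b$, do some of the $a_i$ sum to $b$?

Let $h\ge2$ be the least integer with $2^{h-1}\ge m$. Form a list $s_1,\dots,s_{2^h}$ consisting of $a_1,\dots,a_m$, the number $-b$, exactly $2^{h-1}-1$ zeros, and $2^{h-1}-m$ copies of $b+1$. The instance is solvable if and only if some index set $I$ satisfies
$$|I|\ge2^{h-1}\qquad\text{and}\qquad\sum_{i\in I}s_i=0 . \tag{7}$$
Indeed, a solution together with $-b$ and the zeros gives such a set. Conversely, such a set includes a nonzero entry, so it includes $-b$ and no copy of $b+1$.

Let $q$ be the least integer with $|s_i|<2^{q-1}$ for all $i$. For each $i$, build a layered graph $\Gamma_i$ that reads a $q$-bit integer $y$, most significant bit first, and compares it with $2^{q-1}-s_i$. It has one initial state and one final state. Each intermediate layer has at most two states, which record whether the bits have agreed so far; unreachable states are omitted. Each non-final state has one outgoing edge for each bit value.

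An edge of $\Gamma_i$ is odd exactly when it is the first disagreement and the bit of $y$ is 0. Thus a path through $\Gamma_i$ is odd if and only if $y<2^{q-1}-s_i$. The even paths outnumber the odd ones by $2s_i$.

The graph $G$ consists of the following parts.

1. A state $o$ with an even self-loop and an odd edge to a state $u$.
2. A tree of depth $h$ rooted at $u$, with all edges even. The out-degree is 1 at the root, 2 at depths $1,\dots,h-2$, and 4 at depth $h-1$. Its leaves are $v_1,\dots,v_{2^h}$.
3. For each $i$, the graph $\Gamma_i$, an even edge from $v_i$ to its initial state, and four even edges from its final state to $o$.

All out-degrees are at most 4, so $G$ can be labeled deterministically by $\{0,1\}^3$ with these parities. It is irreducible and can be built in polynomial time.

Put $\xi_v=1$ at $o$, $u$, and the leaves, and $\xi_v=2$ at all other states. Then $A\boldsymbol\xi=2\boldsymbol\xi$, so the capacity is 1. The $2^{q+2}$ paths of length $q+2$ from $v_i$ all end in $o$, and the even ones outnumber the odd ones by $8s_i$. Set $r=h+q+2$.

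For an index set $I$, let $\mathcal C(I)$ consist of the tree paths from $u$ to the leaves $v_i$ with $i\notin I$, and of all length-$r$ paths from $u$ through the leaves $v_i$ with $i\in I$. With $n_0=n_1=1$, this set has
$$\mathsf K_h^+=|I|,\qquad|\mathsf K_h^-|=2^h-|I|,\qquad\mathsf K_r^+=0,\qquad|\mathsf K_r^-|=8\,\Bigl|\sum_{i\in I}s_i\Bigr| .$$
For every other $\ell\ge1$ it has $\mathsf K_\ell^-=0\le\mathsf K_\ell^+$. By Theorem 1, $\mathcal C(I)$ has a parity-preserving tagging if and only if (7) holds.

*A solution gives an encoder.* Suppose that $I$ satisfies (7). Take $V'=\{o,u,v_1,\dots,v_{2^h}\}$ and $\mathcal C_u=\mathcal C(I)$. Let $\mathcal C_o$ consist of the two edges from $o$. Let $\mathcal C_{v_i}$ consist of all $2^{q+3}$ paths of length $q+3\le r$ from $v_i$. These end in $o$ or $u$, and exactly half of them are even. We obtain a deterministic $(S(G),1,1)$-VLE with edge lengths at most $r$.

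*An encoder gives a solution.* By Lemma 9, we may take the encoder to be irreducible and built on $G$, with exhaustive path sets. The self-loop forces $o\in V'$, so $V'\subseteq\{o,u,v_1,\dots,v_{2^h}\}$.

Suppose that $u\notin V'$. The set $\mathcal C_o$ contains exactly one power of the self-loop, say of length $J\ge1$. A path that leaves $o$ for $u$ needs $r+1$ edges to return, so every other member of $\mathcal C_o$ ends at the first leaf it reaches. The longest members then have length $J+h$, and they are all odd. This contradicts (1) at $\ell=J+h$.

Hence $u\in V'$. The set $\mathcal C_u$ is exhaustive, its paths end in $V'$, and their lengths are at most $r$. It therefore equals $\mathcal C(I)$ for some $I$, and this $I$ satisfies (7). ∎
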